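\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Three Rosser provability predicates from one construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PRR}{\mathrm{Pr}^R}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Proof}{\mathsf{Proof}_T}
\newcommand{\Prov}{\mathsf{Prov}_T}
\newcommand{\True}{\mathsf{True}_{\Delta_0}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\DG}[1]{\mathbf{D#1^G}}
\newcommand{\BD}{\mathbf{B_2}}
\newcommand{\CB}{\mathbf{CB}}
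\newcommand{\DCG}{\mathbf{\Delta_0 C^G}}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi separated several versions of the second incompleteness theorem by means of three Rosser provability predicates, each with its own construction.
We give a short proof of all three of his theorems, in which the predicates are read off from the propositional models of one finite set of formulas.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $T$ be a consistent recursively axiomatized extension of Peano Arithmetic $\PA$.
Whether G\"odel's second incompleteness theorem applies to a $\Sigma_1$ provability predicate $\PR(x)$ of $T$ depends on the derivability conditions which the predicate satisfies, and on how consistency is expressed.
The conditions of Hilbert and Bernays \cite{HB39} yield the unprovability of the first of the following sentences, and those of L\"ob \cite{Lob55} yield the unprovability of both:
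\[
\Con^H_{\PR} :\equiv \forall x(\PR(x) \to \neg \PR(\dot{\neg} x)), \qquad
\Con^L_{\PR} :\equiv \neg \PR(\gdl{0 \neq 0}).
\]

For the predicates which go back to Rosser \cite{Ros36}, the second sentence is a theorem of $\PA$.
Such predicates can nevertheless satisfy some of L\"ob's conditions, as Bernardi and Montagna \cite{BM84} and Arai \cite{Ara90} showed.
Kurahashi \cite{Kur19} strengthened these results in three existence theorems.
Two of his Rosser predicates satisfy all the conditions of Hilbert and Bernays, which therefore do not guarantee the unprovability of $\Con^L_{\PR}$.

Kurahashi's proof defines three enumerations of formulas in stages and analyzes each of them separately.
It also uses the arithmetized completeness theorem, the essential reflexivity of $\PA$, and an auxiliary doubly indexed family of inductively defined sets.
We know of no other proof of the three theorems.

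In this paper we prove them together, and without these tools.
Inside $\PA + \neg \Con_T$ we single out a finite, propositionally satisfiable set $A_m$ of theorems, and consider three sets of formulas:
\begin{enumerate}
\item the formulas true in the least model of $A_m$;
\item the same formulas, together with all formulas of G\"odel number at least $m$;
\item the formulas true in some model of $A_m$, together with all formulas of G\"odel number at least $m$.
\end{enumerate}
One explicit definition turns each of these sets into the set of Rosser provable formulas.
Each derivability condition then takes a few lines.
Self-reference is still needed for the third theorem, and it enters through one application of the diagonal lemma.

Section \ref{sec-dc} fixes the conditions and the standard facts which we use.
Section \ref{sec-rpp} recalls Rosser provability and explains what our proof takes from earlier work.
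Section \ref{sec-main} contains the theorems and their proofs.

\section{Provability predicates and derivability conditions}\label{sec-dc}

The theory $T$ is as above, and is formulated in the language of arithmetic.
The primitive logical symbols are $\neg$, $\land$ and $\forall$.
A formula is \emph{prime} if it is atomic or begins with $\forall$.
The \emph{instances} of a formula $\forall \vec{x}\, \psi(\vec{x})$ are the results of substituting numerals for $\vec{x}$ in $\psi(\vec{x})$.
Here $\forall \vec{x}$ may be any initial block of universal quantifiers.

We identify formulas with their numbers in a natural G\"odel numbering, so that expressions such as $\varphi < m$ and $m + 2\varphi$ make sense.
As usual, and provably in $\PA$, a formula is larger than its proper subformulas and larger than every $n$ whose numeral $\overline{n}$ occurs in it.
We write $\gdl{\varphi}$ for the numeral of $\varphi$.
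The expressions $\dot{\neg} x$, $x \dot{\to} y$ and $\gdl{\varphi(\vec{\dot{x}})}$ stand for the primitive recursive operations of negation, implication and substitution of numerals.
The value $x \dot{\to} y$ is a formula only if $x$ and $y$ are formulas.

By $\Delta_1$ we always mean $\Delta_1(\PA)$.
This class is closed under connectives, bounded quantifiers and substitution of primitive recursive functions.
Let $\True(x)$ be the usual $\Delta_1$ formula expressing that $x$ is a true $\Delta_0$ sentence.
Provably in $\PA$, it commutes with $\neg$ and $\land$ on $\Delta_0$ sentences.

Let $\Proof(x, y)$ be the usual $\Delta_1$ formula expressing that $y$ is a $T$-proof of $x$.
Provably in $\PA$, a proof $y$ has only one conclusion, and this is a formula $x \leq y$.
We put $\Prov(x) :\equiv \exists y\, \Proof(x, y)$ and $\Con_T :\equiv \neg \Prov(\gdl{0 \neq 0})$.

The names of the following conditions are those of \cite{Kur19,Kur20a}.

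\begin{definition}[Derivability conditions]\label{def-dc}
Let $\PR(x)$ be a formula, and let $\varphi$ and $\psi$ range over all formulas.
\begin{description}
\item[$\D{2}$ :] $\PA \vdash \PR(\gdl{\varphi \to \psi}) \to (\PR(\gdl{\varphi}) \to \PR(\gdl{\psi}))$.
\item[$\BD$ :] $\PA \vdash \PR(\gdl{\varphi}) \to \PR(\gdl{\psi})$ whenever $T \vdash \varphi \to \psi$.
\item[$\CB$ :] $\PA \vdash \PR(\gdl{\forall \vec{x}\, \varphi(\vec{x})}) \to \forall \vec{x}\, \PR(\gdl{\varphi(\vec{\dot{x}})})$.
\item[$\DG{2}$ :] $\PA \vdash \forall x \forall y (\PR(x \dot{\to} y) \to (\PR(x) \to \PR(y)))$.
\item[$\DG{3}$ :] $\PA \vdash \forall x (\PR(x) \to \PR(\gdl{\PR(\dot{x})}))$.
\item[$\DCG$ :] $\PA \vdash \forall x (\True(x) \to \PR(x))$.
\end{description}
\end{definition}

The theorems of \cite{Kur19} state the first three conditions with $T$ in place of $\PA$, so our versions are slightly stronger.

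We use only the following textbook results (see \cite{Fef60,HP93}).

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item $\PA$ proves that the $T$-provable formulas are closed under tautological consequence, and that they include the true $\Delta_0$ sentences and the implications $\varphi \to \varphi'$ in which $\varphi'$ is an instance of $\varphi$.
\item $\PA$ proves every true $\Sigma_1$ sentence.
Moreover, if $\sigma(x)$ is equivalent in $\PA$ to a $\Sigma_1$ formula, then $\PA \vdash \forall x(\sigma(x) \to \Prov(\gdl{\sigma(\dot{x})}))$.
\item \textup{(Diagonal lemma)} For every $\Delta_1$ formula $\theta(x, y, e)$ there is a $\Delta_1$ formula $\pi(x, y)$, with exactly $x$ and $y$ free, such that $\PA \vdash \pi(x, y) \leftrightarrow \theta(x, y, \gdl{\pi})$.
\end{enumerate}
\end{fact}

By the first two clauses, $\Prov(x)$ satisfies every condition of Definition \ref{def-dc}.
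They also show that $\PA + \Con_T \vdash \Con^H_{\Prov}$, and that $\PA + \neg \Con_T$ proves that every formula is $T$-provable.

\section{Rosser provability predicates}\label{sec-rpp}

We adopt the definitions of \cite{Kur19}.
A \emph{proof predicate} of $T$ is a $\Delta_1$ formula $\pi(x, y)$ with the following properties:
\begin{description}
\item[(P1)] $\PA \vdash \forall x(\Prov(x) \leftrightarrow \exists y\, \pi(x, y))$;
\item[(P2)] $\N \models \Proof(\gdl{\varphi}, \overline{n}) \leftrightarrow \pi(\gdl{\varphi}, \overline{n})$ for all formulas $\varphi$ and numbers $n$;
\item[(P3)] $\PA$ proves that for each $y$ there is at most one $x$ with $\pi(x, y)$.
\end{description}
For an arbitrary formula $\pi(x, y)$, let
\[
\pi^R(x) :\equiv \exists y (\pi(x, y) \land \forall z \leq y\, \neg \pi(\dot{\neg} x, z)).
\]
The \emph{Rosser provability predicates} of $T$ are the formulas $\pi^R(x)$ for which $\pi$ is a proof predicate of $T$.

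By L\"ob's theorem, none of them satisfies both $\DG{2}$ and $\DG{3}$.
Examples with $\DG{2}$ were found by Bernardi and Montagna \cite{BM84} and by Arai \cite{Ara90}, and an example with $\DG{3}$ by Arai, who worked with formulas in negation normal form.
Related staged constructions, directed at local conditions, appear in \cite{KK23,KK24,Kur20b,Kur24}.

We use no result of these papers, but we borrow several ideas.
Changing the enumeration of theorems when a signal of inconsistency occurs is the method of Guaspari and Solovay \cite{GS79}.
Truth assignments were used for this purpose by Arai \cite{Ara90}.
Tautological consequences were used by Kurahashi \cite{Kur20b}, who there also shows without reflexivity that the change occurs at a nonstandard stage.

The closest work is \cite{Kur19} itself.
From it we take the extension of a finite assignment by $\Delta_0$ truth, the requirement that assignments respect instances, and the device of listing $\neg \varphi$ just before $\varphi$.
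Our test (G2) below, with its justification by $\Sigma_1$-completeness, is adapted from the proof of the third theorem of that paper, which in turn builds on Arai's.

The simplification comes from three observations.
\begin{itemize}
\item Every suitably definable set which contains the formulas true in one model, and omits the small formulas true in no model, can be realized as Rosser provability in the same way (Lemma \ref{lem-key}).
So one stopping point and one verification serve all three theorems.
\item For the second and third theorems, all large formulas can simply be accepted.
This removes the classification of ``critical'' formulas in \cite{Kur19}.
\item Truth in some model is automatically preserved along the implications which belong to $A_m$.
This removes the inductively defined sets $X_{m,n}$ of \cite{Kur19} and the inductions on them.
\end{itemize}

\section{Main Theorems}\label{sec-main}

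The following are the three main theorems of \cite{Kur19}, with the conditions understood as in Definition \ref{def-dc}.

\begin{theorem}[Kurahashi \cite{Kur19}]\label{T1}
Some Rosser provability predicate $\PRR_1(x)$ of $T$ satisfies $\DG{2}$, $\DCG$ and $\PA \vdash \Con^H_{\PRR_1}$.
\end{theorem}

\begin{theorem}[Kurahashi \cite{Kur19}]\label{T2}
Some Rosser provability predicate $\PRR_2(x)$ of $T$ satisfies $\CB$, $\D{2}$ and $\DCG$.
\end{theorem}

\begin{theorem}[Kurahashi \cite{Kur19}]\label{T3}
Some Rosser provability predicate $\PRR_3(x)$ of $T$ satisfies $\CB$, $\BD$, $\DG{3}$ and $\DCG$.
\end{theorem}

We begin with some propositional terminology, all of which is defined inside $\PA$.
Every number $a$ determines a truth assignment to all formulas, as follows.
If $\varphi$ is a prime $\Delta_0$ sentence, then $a \models \varphi$ means that $\varphi$ is true.
If $\varphi$ is any other prime formula, then $a \models \varphi$ means that the $\varphi$-th binary digit of $a$ is $1$.
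The relation is extended to $\neg$ and $\land$ by the truth tables.
By induction on the connectives, every $a$ gives every $\Delta_0$ sentence its actual truth value.

We call $a$ a \emph{model} of a set of formulas if it satisfies all its members.
Let
\begin{align*}
A_m & := \{\varphi : \exists y < m\ \Proof(\varphi, y)\} \\
& \qquad \cup \{\varphi \to \varphi' : \varphi, \varphi' < m \text{ and } \varphi' \text{ is an instance of } \varphi\}, \\
N_m & := \{\varphi < m : \text{no model of } A_m \text{ satisfies } \varphi\}.
\end{align*}
All prime formulas involved here are smaller than $m$.
So only the models $a < 2^m$ need to be inspected, and both ``$A_m$ has a model'' and ``$\varphi \in N_m$'' are $\Delta_1$.
Since $A_m \subseteq A_{m+1}$, we have $N_m \subseteq N_{m+1}$.

\begin{lemma}\label{lem-sound}
$\PA$ proves: if no model of $A_m$ satisfies $\varphi$, then $\neg \varphi$ is $T$-provable.
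\end{lemma}

\begin{proof}
Let $Y$ be the set of prime subformulas of the members of $A_m \cup \{\varphi\}$.
Let $E$ contain, for each $\Delta_0$ sentence $\delta \in Y$, whichever of $\delta$ and $\neg \delta$ is true.
Every assignment of truth values to $Y$ which verifies $E$ is induced by some number $a$.
Hence the hypothesis implies that $\neg \varphi$ is a tautological consequence of $A_m \cup E$.
By Fact \ref{fact}.1, the members of $A_m \cup E$ are $T$-provable, and so is $\neg \varphi$.
\end{proof}

\subsection{The construction}

Our definitions take the G\"odel number of a formula $\pi(x, y)$ as a parameter, which will be fixed shortly.
For each formula $\varphi$, let $\varphi^*$ be the sentence $\pi^R(\gdl{\varphi})$.
It is obtained primitive recursively from $\pi$ and $\varphi$.
A number $m$ is \emph{good} if
\begin{description}
\item[(G1)] $A_m$ has a model, and
\item[(G2)] for every formula $\varphi < m$, if $\varphi^* \in N_m$, then $\varphi \in N_m$.
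\end{description}
It is \emph{final} if $0, \ldots, m$ are good and $m + 1$ is not.
There is at most one final number.
If $m$ is final, let $a_m$ be the least model of $A_m$, and define three sets of formulas:
\[
S_1 := \{\varphi : a_m \models \varphi\}, \quad
S_2 := S_1 \cup \{\varphi : \varphi \geq m\}, \quad
S_3 := \{\varphi : \varphi \notin N_m\}.
\]
The members of $N_m$ are smaller than $m$ and false in $a_m$.
Therefore
\begin{equation}\label{eq-chain}
S_1 \subseteq S_2 \subseteq S_3.
\end{equation}

For $i = 1, 2, 3$, let $\theta_i(x, y, \pi)$ say that one of the following holds:
\begin{description}
\item[(a)] no $m \leq y$ is final, and $\Proof(x, y)$;
\item[(b)] some $m \leq y$ is final, and $y = m + 2\varphi$ and $x = \neg \varphi$ for a formula $\varphi \notin S_i$;
\item[(c)] some $m \leq y$ is final, $x$ is a formula, and $y = m + 2x + 1$.
\end{description}
Thus the ordinary proofs are kept below the final number.
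From there on all formulas are listed in order, and each formula outside $S_i$ is immediately preceded by its negation.

All quantifiers in these definitions are bounded, so each $\theta_i$ is $\Delta_1$.
By the diagonal lemma, fix a $\Delta_1$ formula $\Prf_3(x, y)$ such that
\[
\PA \vdash \Prf_3(x, y) \leftrightarrow \theta_3(x, y, \gdl{\Prf_3}).
\]
From now on, the parameter $\pi$ is $\Prf_3$.
For $i = 1, 2$, put $\Prf_i(x, y) :\equiv \theta_i(x, y, \gdl{\Prf_3})$.
For $i = 1, 2, 3$, put $\PRR_i(x) :\equiv (\Prf_i)^R(x)$.
In particular, $\varphi^*$ is literally the sentence $\PRR_3(\gdl{\varphi})$.
We call $y$ an \emph{$i$-proof} of $x$ if $\Prf_i(x, y)$ holds.

\begin{lemma}\label{lem-key}
For $i = 1, 2, 3$, $\PA$ proves: if $m$ is final, then for all $x$,
\[
\PRR_i(x) \iff x \in S_i.
\]
\end{lemma}

\begin{proof}
We argue in $\PA$.
Both sides fail unless $x$ is a formula $\varphi$.
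Clause (a) applies only to $y < m$, and so gives $i$-proofs only to members of $A_m$.

Suppose $\varphi \in S_i$.
By (c), $m + 2\varphi + 1$ is an $i$-proof of $\varphi$.
We check that $\neg \varphi$ has no $i$-proof up to this number.
If it had one by (a), then $\neg \varphi \in A_m$ and $\varphi < \neg \varphi < m$, so $\varphi \in N_m$.
This contradicts $S_i \subseteq S_3$.
It has none by (b), because $\varphi \in S_i$.
The one given by (c) exceeds $m + 2\varphi + 1$, because $\neg \varphi > \varphi$.
Hence $\PRR_i(\varphi)$ holds.

Suppose $\varphi \notin S_i$.
By (b), $m + 2\varphi$ is an $i$-proof of $\neg \varphi$.
Since $S_1 \subseteq S_i$, every formula outside $S_i$ is false in $a_m$.
So $\varphi$ is false in $a_m$, whereas every formula which receives an $i$-proof by (a) or (b) is true in $a_m$.
The only $i$-proof of $\varphi$ is therefore $m + 2\varphi + 1$, and $\PRR_i(\varphi)$ fails.
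\end{proof}

\begin{lemma}\label{lem-final}
$\PA$ proves that a final number exists if and only if $\neg \Con_T$.
\end{lemma}

\begin{proof}
We argue in $\PA$.

$(\Leftarrow)$: Some $A_k$ contains both $0 = 0$ and $0 \neq 0$, and this $k$ is not good.
The number $0$ is good because $A_0$ and $N_0$ are empty.
So the least number which is not good has a predecessor, and that predecessor is final.

$(\Rightarrow)$: Let $m$ be final.
If (G1) fails for $m + 1$, then $0 \neq 0$ is $T$-provable by Lemma \ref{lem-sound}.
Otherwise (G2) fails for $m + 1$, so there is a formula $\varphi$ with $\varphi^* \in N_{m+1}$ and $\varphi \notin N_{m+1}$.
Then $\varphi \notin N_m$, so $\PRR_3(\varphi)$ holds by Lemma \ref{lem-key}.
By Fact \ref{fact}.2, $\varphi^*$ is $T$-provable.
By Lemma \ref{lem-sound}, so is $\neg \varphi^*$.
\end{proof}

\begin{lemma}\label{lem-pp}
Let $i \in \{1, 2, 3\}$.
\begin{enumerate}
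\item For each natural number $n$, $\PA$ proves that any final number exceeds $\overline{n}$.
\item $\PRR_i(x)$ is a Rosser provability predicate of $T$.
\item $\PA + \Con_T \vdash \forall x(\PRR_i(x) \leftrightarrow \Prov(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T$ is consistent and $\PA$ is sound, Lemma \ref{lem-final} shows that there is no final number in $\N$.
This gives (P2) for $\Prf_i$.
It also gives clause 1, because ``no $m \leq \overline{n}$ is final'' is a true $\Delta_1$ sentence.

Property (P3) holds because at most one of (a), (b) and (c) applies to a given $y$, and each of them determines $x$.

In $\PA + \Con_T$ there is no final number, so $\Prf_i$ coincides with $\Proof$, and no formula is provable together with its negation.
This gives clause 3, and also the equivalence in (P1) under $\Con_T$.
In $\PA + \neg \Con_T$ there is a final number, so by (c) both sides of that equivalence hold exactly when $x$ is a formula.
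Thus (P1) holds, and clause 2 follows.
\end{proof}

By Lemma \ref{lem-pp}.3, every sentence required by the three theorems is provable in $\PA + \Con_T$.
For $\DG{3}$, note that $\PRR_3(x)$ implies $\Prov(\gdl{\PRR_3(\dot{x})})$ by Fact \ref{fact}.2, and hence implies $\PRR_3(\gdl{\PRR_3(\dot{x})})$.
Each of the other sentences is equivalent in $\PA + \Con_T$ to the corresponding sentence about $\Prov$.

It remains to derive these sentences in $\PA + \neg \Con_T$.
\emph{In the three proofs below we work in this theory, let $m$ be the final number, and read $\PRR_i(x)$ as $x \in S_i$.}
This is justified by Lemmas \ref{lem-key} and \ref{lem-final}.
By Lemma \ref{lem-pp}.1, any formula or proof fixed in the metatheory is smaller than $m$.

\subsection{Proof of Theorem \ref{T1}}

The set $S_1$ consists of the formulas true in $a_m$.
By the truth tables, it is closed under modus ponens and contains no formula together with its negation.
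This gives $\DG{2}$ and $\Con^H_{\PRR_1}$.
Every true $\Delta_0$ sentence is true in $a_m$, which gives $\DCG$. \qed

\subsection{Proof of Theorem \ref{T2}}

$\DCG$: This follows from Theorem \ref{T1} and (\ref{eq-chain}).

$\D{2}$: Fix $\varphi$ and $\psi$, and suppose that $\varphi \to \psi$ and $\varphi$ belong to $S_2$.
Both are smaller than $m$, so they belong to $S_1$.
Hence $\psi \in S_1 \subseteq S_2$.

$\CB$: Fix a formula $\chi \equiv \forall \vec{x}\, \varphi(\vec{x})$, and suppose $\chi \in S_2$.
Since $\chi < m$, we have $a_m \models \chi$.
Let $\chi'$ be any instance of $\chi$.
If $\chi' \geq m$, then $\chi' \in S_2$ by definition.
If $\chi' < m$, then $\chi \to \chi'$ belongs to $A_m$, so $a_m \models \chi'$, and again $\chi' \in S_2$. \qed

\subsection{Proof of Theorem \ref{T3}}

Recall that a formula belongs to $S_3$ if and only if it is at least $m$ or is true in some model of $A_m$.

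$\DCG$: This follows from Theorem \ref{T1} and (\ref{eq-chain}).

$\BD$: Fix a $T$-proof of $\varphi \to \psi$.
It is smaller than $m$, so $\varphi \to \psi$ belongs to $A_m$, and $\varphi < m$.
If $\varphi \in S_3$, then some model of $A_m$ satisfies $\varphi$.
The same model satisfies $\psi$, so $\psi \in S_3$.

$\CB$: Fix $\chi \equiv \forall \vec{x}\, \varphi(\vec{x})$, and suppose $\chi \in S_3$.
Since $\chi < m$, some model $a$ of $A_m$ satisfies $\chi$.
For any instance $\chi'$ of $\chi$, either $\chi' \geq m$, or $\chi \to \chi'$ belongs to $A_m$ and so $a \models \chi'$.
In both cases $\chi' \in S_3$.

$\DG{3}$: We must show, for all formulas $\varphi$ in the sense of our theory, that $\varphi \in S_3$ implies $\varphi^* \in S_3$.
Suppose $\varphi^* \notin S_3$, that is, $\varphi^* \in N_m$.
The numeral of $\varphi$ occurs in $\varphi^*$, so $\varphi < \varphi^* < m$.
Since $m$ is good, (G2) gives $\varphi \in N_m$, that is, $\varphi \notin S_3$. \qed

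\begin{remark}
The construction also relates the three predicates to each other.
By (\ref{eq-chain}) and Lemmas \ref{lem-key}--\ref{lem-pp},
\[
\PA \vdash \forall x(\PRR_1(x) \to \PRR_2(x)) \land \forall x(\PRR_2(x) \to \PRR_3(x)).
\]
Since $S_1$ and $S_2$ agree below $m$, we also have $\PA \vdash \PRR_1(\gdl{\varphi}) \leftrightarrow \PRR_2(\gdl{\varphi})$ for each formula $\varphi$.
\end{remark}

\end{document}
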